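# Divided differences and quadratic extensions. Application to equivariant Schubert calculus

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $X=G/B$ be the flag variety of a Kac–Moody group, with Weyl group $W$ and compact maximal torus $T$. The equivariant cohomology $H_T^*(X)$ has a basis $\{\xi^w\}_{w\in W}$ dual to the Schubert varieties. Its structure constants are the polynomials defined by
$$\xi^u\xi^v=\sum_{w\in W}p_{u,v}^w\,\xi^w .$$

In [Du], Duan computes the structure constants of ordinary cohomology by an elimination procedure that involves only Cartan numbers. In [W], Willems extends this rule to the polynomials $p_{u,v}^w$ and to all Kac–Moody groups. He identifies a Bott–Samelson variety $\Gamma$ with a Bott tower, computes a basis of $H_T^*(\Gamma)$ by localization, deduces a presentation of this ring, and determines the pull-backs of the Schubert classes. The later treatments [DZ] and [GK] also pass through the cohomology of $\Gamma$. Berenstein and Richmond [BR] and Goldin and Zhong [GZ] work algebraically. They expand an iterated Leibniz rule, and obtain expressions of a different form.

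The purpose of this note is to give a short proof of Willems's formula. It uses neither the cohomology of $\Gamma$ nor an expansion of the iterated Leibniz rule.

The idea is the following. A divided difference operator satisfies
$$A(fg)=f\,Ag+g\,Af+L\,Af\,Ag$$
for a certain function $L$. Hence, if $\varphi$ is a homomorphism to a commutative ring $R$, the map $f\mapsto\varphi(f)+\varphi(Af)\,x$ is a homomorphism to $R[x]/(x^2-\varphi(L)x)$. We start with evaluation at $1\in W$ and repeat this step once for each letter of a word. Willems's formula is then read off from the top coefficient.

Section 1 fixes the notation.

Section 2 contains all the geometry that we need. It expresses integrals over Schubert varieties by divided differences (Proposition 2.2). This result is classical: see [BGG] and [De] for ordinary cohomology, and [A] and [KK1] for the equivariant case. We prove it, so that the argument starts from the definition of the Schubert classes.

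Section 3 is independent of Sections 2 and 4. It derives the restriction formula in K-theory (Theorem 3.1), which is the other principal formula of [W] and is also due to Graham [G].

In Section 4 we construct the homomorphism described above (Proposition 4.3) and deduce the formula for $p_{u,v}^w$ (Theorem 4.4).

The closest earlier result that I know is the expansion over subwords of the characteristic map of $\Gamma$. It goes back to Demazure [De]; see [CPZ, §11] and, equivariantly, [LZ, §3]. There the ring and the homomorphism come from geometry, and the expansion is deduced from them. Here an expansion over subwords is the definition, it applies to all functions on $W$, and multiplicativity is checked directly. The quadratic relations are those of [BS] and [W], and the check is a variant of the familiar correspondence between derivations and homomorphisms to dual numbers. I claim as new only this way of proving Theorem 4.4.

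## 1. Preliminaries and notation

### 1.1. Kac–Moody groups and flag varieties

We refer to [K] for the facts in this subsection. The generalized Cartan matrix of $G$ is arbitrary. Let $\mathfrak h$ be the Cartan subalgebra. The reflection attached to a simple root $\alpha$ acts on $\mathfrak h^*$ by $s_\alpha\lambda=\lambda-\lambda(\alpha^\vee)\alpha$. We write $l$ for the length function and $<$ for the Bruhat order.

The $T$-fixed points of $X$ are the points $wB$, which we identify with the elements $w\in W$. The cell $X_w=BwB/B$ is an affine space of dimension $l(w)$. Its closure $\overline{X_w}$ is an irreducible projective variety.

For a simple root $\alpha$, put $P_\alpha=B\cup Bs_\alpha B$. The projection $\pi:X\to G/P_\alpha$ is an equivariant $\mathbb P^1$-bundle. The fibre through $w$ has fixed points $w$ and $ws_\alpha$, with tangent weights $-w\alpha$ and $w\alpha$ respectively. If $ws_\alpha>w$, then $\pi$ maps $X_w$ isomorphically onto its image.

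### 1.2. Words and subwords

Throughout, $\mu_1,\dots,\mu_N$ is a fixed sequence of simple roots, with repetitions allowed. Put $[k]=\{1,\dots,k\}$ and $[0]=\emptyset$. For $J=\{j_1<\dots<j_m\}\subset[N]$, put
$$w_J=s_{\mu_{j_1}}\cdots s_{\mu_{j_m}},\qquad x^J=x_{j_1}\cdots x_{j_m},$$
where $x_1,\dots,x_N$ are indeterminates. Empty products are equal to $1$. We call $J$ *reduced* if $l(w_J)=m$.

## 2. Equivariant cohomology

### 2.1. Preliminaries

Cohomology has complex coefficients. Let $S=S(\mathfrak h^*)=H_T^*(pt)$, and let $Q$ be its field of fractions. Let $F$ be the $Q$-algebra of all functions $W\to Q$, with pointwise operations.

Each irreducible projective $T$-variety $Y$ has an $S$-linear integration map $\int_Y:H_T^*(Y)\to S$. A class on a larger space is integrated over $Y$ by first restricting it. We use three general properties of integration (see [A], [AF]).

1. If $g:Z\to Y$ is an equivariant birational morphism of such varieties, then $\int_Zg^*f=\int_Yf$.
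2. For an equivariant $\mathbb P^1$-bundle $\pi$, integration along the fibres $\pi_*$ satisfies $\int_Y\pi_*f=\int_{\pi^{-1}(Y)}f$ for every $T$-stable irreducible projective subvariety $Y$ of the base.
3. If $T$ acts on $\mathbb P^1$ with fixed points $0,\infty$ and tangent weight $\chi\neq0$ at $\infty$, then $\int_{\mathbb P^1}f=(f(\infty)-f(0))/\chi$.

The cell decomposition of $X$ has two standard consequences [A, Propositions 2.5.1 and 2.6.1]. First, restriction to the fixed points is injective, so we regard $H_T^*(X)$ as an $S$-subalgebra of $F$. Second, $H_T^*(X)$ has an $S$-basis $\{\xi^w\}$ defined by
$$\int_{\overline{X_v}}\xi^w=\delta_{v,w}.$$
In particular,
$$p_{u,v}^w=\int_{\overline{X_w}}\xi^u\xi^v. \tag{1}$$

### 2.2. Integration and divided differences

For a simple root $\alpha$, define a $Q$-linear operator on $F$ by
$$(A_\alpha f)(w)=\frac{f(ws_\alpha)-f(w)}{w\alpha}.$$
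The function $A_\alpha f$ takes the same value at $w$ and at $ws_\alpha$, so $A_\alpha^2=0$. For $J=\{j_1<\dots<j_m\}$, put $A_J=A_{\mu_{j_1}}\circ\cdots\circ A_{\mu_{j_m}}$, with $A_\emptyset=\mathrm{id}$.

**Lemma 2.1.** *If $f\in H_T^*(X)$, then $A_\alpha f\in H_T^*(X)$, and for every $v\in W$,*
$$\int_{\overline{X_v}}A_\alpha f=\begin{cases}\int_{\overline{X_{vs_\alpha}}}f&\text{if } vs_\alpha>v,\\[2pt] 0&\text{if } vs_\alpha<v.\end{cases}$$

*Proof.* Let $\pi:X\to G/P_\alpha$ be the projection. By property 2, the value of $\pi^*\pi_*f$ at $w$ is the integral of $f$ over the fibre through $w$. By property 3, this integral is $(A_\alpha f)(w)$. Thus $A_\alpha f=\pi^*\pi_*f\in H_T^*(X)$.

Suppose that $vs_\alpha>v$, and put $Y=\pi(\overline{X_v})$. The map $\overline{X_v}\to Y$ is birational. The variety $\pi^{-1}(Y)$ is closed, irreducible, $B$-stable and of dimension $l(v)+1$. It contains the point $vs_\alpha$, so it equals $\overline{X_{vs_\alpha}}$. Properties 1 and 2 give
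$$\int_{\overline{X_v}}\pi^*\pi_*f=\int_Y\pi_*f=\int_{\overline{X_{vs_\alpha}}}f.$$

If $vs_\alpha<v$, apply the first case to the element $vs_\alpha$ and the class $A_\alpha f$. This gives $\int_{\overline{X_v}}A_\alpha f=\int_{\overline{X_{vs_\alpha}}}A_\alpha^2f=0$. ∎

**Proposition 2.2.** *For $f\in H_T^*(X)$ and $J\subset[N]$,*
$$(A_Jf)(1)=\begin{cases}\int_{\overline{X_{w_J}}}f&\text{if } J \text{ is reduced},\\[2pt] 0&\text{otherwise.}\end{cases}$$

*Proof.* We use induction on $|J|$. For $J=\emptyset$ the statement holds because $\overline{X_1}$ is the point $1$. Otherwise, let $k=\max J$ and $I=J\setminus\{k\}$. Then $A_Jf=A_I(A_{\mu_k}f)$. Moreover, $J$ is reduced exactly when $I$ is reduced and $w_Is_{\mu_k}>w_I$. The result follows from the induction hypothesis for $I$ and the class $A_{\mu_k}f$, together with Lemma 2.1. ∎

## 3. Equivariant K-theory

### 3.1. Definitions

Consider functions on $W$ with values in the fraction field of the representation ring of $T$. The Demazure operators on these functions are
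$$(D_\alpha f)(v)=\frac{f(v)-e^{-v\alpha}f(vs_\alpha)}{1-e^{-v\alpha}}.$$
By [KK2], they satisfy the braid relations and $D_\alpha^2=D_\alpha$. Any reduced decomposition of $v\in W$ therefore gives the same operator $D_v$. The Kostant–Kumar classes of $K_T(X)$, restricted to the fixed points, are the functions $\psi^w$ defined by $(D_v\psi^w)(1)=\delta_{v,w}$ for all $v$.

Define $D_J$ in the same way as $A_J$. Then $D_J=D_{\underline w_J}$, where $\underline w_J\in W$ is the Demazure product of the subword $J$. This is the product computed with the braid relations and the rule $s_\alpha s_\alpha=s_\alpha$.

### 3.2. Restrictions to fixed points

Put $v_k=w_{[k]}$ and $\beta_k=v_{k-1}\mu_k$. Choose a weight $\rho$ with $\rho(\alpha^\vee)=1$ for every simple root $\alpha$.

**Theorem 3.1** (Graham [G]; Willems [W, §4.4]). *Let $v=s_{\mu_1}\cdots s_{\mu_N}$, the decomposition being reduced or not. For every $w\in W$,*
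$$\psi^w(v)=e^{\rho-v\rho}\sum_{\substack{J\subset[N]\\ \underline w_J=w}}\ \prod_{j\in J}(e^{-\beta_j}-1).$$

*Proof.* For every function $f$, the definition of $D_{\mu_k}$ gives
$$f(v_k)=e^{\beta_k}\Big(f(v_{k-1})+(e^{-\beta_k}-1)(D_{\mu_k}f)(v_{k-1})\Big).$$
Since $\beta_k=v_{k-1}\rho-v_k\rho$, induction on $k$ yields
$$f(v_k)=e^{\rho-v_k\rho}\sum_{J\subset[k]}(D_Jf)(1)\prod_{j\in J}(e^{-\beta_j}-1).$$
Take $k=N$ and $f=\psi^w$. ∎

This argument is not new. It is the usual expansion of a Weyl group element in Demazure operators; compare [K, Chapter 11] and [GZ, §2].

## 4. Equivariant Schubert calculus

### 4.1. Generalities

For $1\le k\le N$, put
$$d_k=\mu_k-\sum_{j<k}\mu_k(\mu_j^\vee)\,x_j\ \in S[x_1,\dots,x_{k-1}].$$

**Definition 4.1.** The $S$-linear maps $\mathcal T_k:S[x_1,\dots,x_k]\to S$ are defined by $\mathcal T_0=\mathrm{id}$ and
$$\mathcal T_k(q)=0,\qquad \mathcal T_k(q\,x_k^n)=\mathcal T_{k-1}(q\,d_k^{\,n-1}),$$
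for $k\ge1$, $q\in S[x_1,\dots,x_{k-1}]$ and $n\geq1$.

The map $\mathcal T_N$ is the operator $T_{\mu_1,\dots,\mu_N}$ of [W, §5.2].

Define commutative $Q$-algebras by
$$\mathcal A_0=Q,\qquad \mathcal A_k=\mathcal A_{k-1}[x_k]/(x_k^2-d_kx_k).$$
The relation is monic in $x_k$, so $\mathcal A_k=\mathcal A_{k-1}\oplus\mathcal A_{k-1}x_k$. Hence the monomials $x^J$, for $J\subset[k]$, form a $Q$-basis of $\mathcal A_k$.

**Lemma 4.2.** *The map $\mathcal T_k$ sends a polynomial to the coefficient of $x^{[k]}$ in its image in $\mathcal A_k$.*

*Proof.* This coefficient obeys the rules of Definition 4.1. Indeed, the image of $q\in S[x_1,\dots,x_{k-1}]$ lies in $\mathcal A_{k-1}$, and $q\,x_k^n=(q\,d_k^{\,n-1})\,x_k$ in $\mathcal A_k$. ∎

### 4.2. Multiplicative structure

For $\lambda\in\mathfrak h^*$, let $L_\lambda\in F$ be the function $w\mapsto w\lambda$. Since $ws_\alpha\lambda-w\lambda=-\lambda(\alpha^\vee)\,w\alpha$, its divided difference is constant:
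$$A_\alpha L_\lambda=-\lambda(\alpha^\vee). \tag{2}$$
For $f,g\in F$, multiply the identity $f(ws_\alpha)=f(w)+(w\alpha)(A_\alpha f)(w)$ by the same identity for $g$. This gives
$$A_\alpha(fg)=f\,A_\alpha g+g\,A_\alpha f+L_\alpha\,(A_\alpha f)(A_\alpha g). \tag{3}$$

**Proposition 4.3.** *For $0\le k\le N$, the $Q$-linear map*
$$\Phi_k:F\to\mathcal A_k,\qquad \Phi_k(f)=\sum_{J\subset[k]}(A_Jf)(1)\,x^J$$
*is multiplicative.*

*Proof.* The map $\Phi_0$ is evaluation at $1$. Let $k\geq1$, assume that $\varphi=\Phi_{k-1}$ is multiplicative, and write $A=A_{\mu_k}$ and $L=L_{\mu_k}$. Separating the subsets $J$ according to whether they contain $k$, we get
$$\Phi_k(f)=\varphi(f)+\varphi(Af)\,x_k.$$
Divided differences kill constants, so (2) shows that $A_JL=0$ when $|J|\geq2$. The remaining terms give
$$\varphi(L)=\mu_k-\sum_{j<k}\mu_k(\mu_j^\vee)\,x_j=d_k.$$
Thus $x_k^2=\varphi(L)\,x_k$ in $\mathcal A_k$. Using this relation, the multiplicativity of $\varphi$, and then (3), we obtain
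$$\begin{aligned}
\Phi_k(f)\,\Phi_k(g)&=\varphi(fg)+\varphi\big(f\,Ag+g\,Af+L\,(Af)(Ag)\big)\,x_k\\
&=\varphi(fg)+\varphi\big(A(fg)\big)\,x_k\\
&=\Phi_k(fg).\qquad∎
\end{aligned}$$

### 4.3. The structure constants

For $u\in W$, put
$$\sigma_u=\sum_{\substack{J\subset[N]\text{ reduced}\\ w_J=u}}x^J .$$

**Theorem 4.4** (Willems [W, §5.3]). *Let $w=s_{\mu_1}\cdots s_{\mu_N}$. For all $u,v\in W$,*
$$\mathcal T_N(\sigma_u\sigma_v)=\begin{cases}p_{u,v}^w&\text{if this decomposition of } w \text{ is reduced},\\ 0&\text{otherwise.}\end{cases}$$

*Proof.* By Proposition 2.2 and the definition of the Schubert classes, $\Phi_N(\xi^u)=\sigma_u$ and $\Phi_N(\xi^v)=\sigma_v$. Proposition 4.3 then gives $\sigma_u\sigma_v=\Phi_N(\xi^u\xi^v)$ in $\mathcal A_N$. Take the coefficient of $x^{[N]}$. By Lemma 4.2,
$$\mathcal T_N(\sigma_u\sigma_v)=\big(A_{[N]}(\xi^u\xi^v)\big)(1).$$
By Proposition 2.2 and (1), the right-hand side is $p_{u,v}^w$ if $[N]$ is reduced, and $0$ otherwise. ∎

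**Remark 4.5.** In [W] the decomposition of $w$ is described as arbitrary. This must be read as an arbitrary *reduced* decomposition. For example, take $u=v=1$ and the decomposition $1=s_\alpha s_\alpha$. Then $\mathcal T_2(1)=0$, whereas $p_{1,1}^1=1$. Theorem 4.4 gives the value of the expression for every word.

**Example 4.6.** Let $\alpha_1,\alpha_2$ be distinct simple roots, with reflections $s_1,s_2$. Put $a=-\alpha_2(\alpha_1^\vee)$ and $b=-\alpha_1(\alpha_2^\vee)$, and assume that $ab\geq2$. The decomposition $w=s_1s_2s_1s_2$ is reduced, and
$$d_1=\alpha_1,\qquad d_2=\alpha_2+ax_1,\qquad d_3=\alpha_1-2x_1+bx_2.$$
For $u=s_2s_1s_2$ and $v=s_1s_2s_1$, we have $\sigma_u=x_2x_3x_4$ and $\sigma_v=x_1x_2x_3$. Hence
$$\begin{aligned}
p_{u,v}^w&=\mathcal T_4(x_1x_2^2x_3^2x_4)=\mathcal T_2(x_1x_2^2d_3)\\
&=\mathcal T_1\big(x_1d_2(\alpha_1-2x_1+bd_2)\big)\\
&=(a\alpha_1+\alpha_2)\big((ab-1)\alpha_1+b\alpha_2\big).
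\end{aligned}$$
In type $G_2$, with $a=1$ and $b=3$, this is $2\alpha_1^2+5\alpha_1\alpha_2+3\alpha_2^2$, the value found in [W, §5.3].

**Remark 4.7.** The same proof shows that, for a reduced decomposition of $w$, the coefficient of $\xi^w$ in $\xi^{u_1}\cdots\xi^{u_m}$ is $\mathcal T_N(\sigma_{u_1}\cdots\sigma_{u_m})$. Evaluation at $0\in\mathfrak h$ gives Duan's rule for ordinary cohomology.
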